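\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,dsfont,enumitem}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Pos}{Pos}
\DeclareMathOperator{\Var}{Var}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\1}{\mathds{1}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Us}{\mathcal{U}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ul}[1]{\underline{#1}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dnorm}[1]{\norm{#1}_\diamond}
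\newcommand{\nnorm}[1]{\norm{#1}_\ast}
\newcommand{\fnorm}[1]{\norm{#1}_{\mathrm F}}
\newcommand{\Reduce}{\mathsf{Reduce}}

\title{Low-rank process tomography in the diamond norm:\\
adaptivity is necessary, entanglement is not}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Compressive process tomography seeks to reconstruct a quantum channel of low Kraus rank from few experiments. A reconstruction can be trusted on every input only if it is accurate in the diamond norm.

We determine the cost of this task in the absence of quantum memory. For input dimension $n$, output dimension $d$, Kraus rank $r$ and error $\eps$, the optimal number of channel uses is $\Theta(ndr^2/\eps^2)$. We attain it in polynomial time with an adaptive protocol that only prepares pure states and measures the output in random bases. The best previous protocol needed entangled ancillas and an additional factor $\log n$. If the experiments are fixed in advance, as is customary in compressed sensing, we show that the optimal number is $\Theta(n^2dr\min\{r,d\}/\eps^2)$ whenever $r\ge4\lceil n/d\rceil$.

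Thus ancillas save at most a constant factor in both settings, whereas adaptivity saves a factor $\min\{n,nd/r\}$. At low rank this is exponential in the number of qubits. No such advantage exists for states in trace norm or for channels of full rank.
\end{abstract}

\section{Introduction}

Low rank is one of the most useful structural assumptions in quantum tomography. For states, it reduces both the number of measurement settings \cite{GLFBE10,KRT17} and the number of samples \cite{FGLE12,HHJWY17,GKKT20}. For channels, it describes gates that interact with only a small environment. Kliesch, Kueng, Eisert and Gross \cite{KKEG16} studied the reconstruction of such channels from particularly simple experiments: a random pure state is sent through the channel and a randomly rotated observable is measured. They used the diamond norm as a regularizer, and later proved recovery guarantees for this measurement model \cite{KKEG19}.

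These guarantees, like those for projected least squares \cite{SKKG22}, control Schatten norms of the Choi matrix. They therefore describe the behaviour of the channel on an average input. The worst case is measured by the diamond norm itself, and the standard conversion loses powers of the dimension. This leaves a basic question. How many experiments are needed to learn a low-rank channel in the diamond norm, and are the simple experiments of compressive process tomography the right ones?

Let $n$ and $d$ be the input and output dimensions, $r$ the Kraus rank and $\eps$ the error. If many uses of the channel can be processed coherently, then $O(ndr/\eps^2)$ uses suffice \cite{MB25,CGOYZ26}, and this is optimal unless $rd=n$ \cite{CGOYZ26,CO26b}. Without quantum memory, the full-rank case costs $\Theta(n^3d^3/\eps^2)$, and neither ancillas nor adaptivity help \cite{Ouf23,BGM26}. Adaptivity does not help for states of any rank either \cite{CHLLS23,NZ26}. For general $r$, the state of the art is due to Chen and Oufkir \cite{CO26}. They proved the lower bound $\Omega(ndr^2/\eps^2)$ and matched it non-adaptively for channels whose non-zero Choi eigenvalues are all $\Omega(n/r)$. For arbitrary channels of rank $r$ they gave an adaptive protocol with $O(ndr^2\log(2n)/\eps^2)$ uses. Both protocols entangle the input with an ancilla and measure ancilla and output jointly in a Haar random basis. Chen and Oufkir asked whether ancilla-free protocols can be comparably efficient, and whether designs can replace Haar randomness.

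In this work, we answer both questions affirmatively and remove the logarithm. Preparing pure states and measuring the output alone achieves the optimal order $ndr^2/\eps^2$ for all dimensions and ranks. We also determine the cost of non-adaptive tomography for $r\ge4\lceil n/d\rceil$. Random pure inputs and random bases are optimal among all experiments fixed in advance, but all such experiments are polynomially worse than adaptive ones at low rank. For $n=d$ and $4\le r\le n$, the two optimal costs are
\begin{equation}
 \Theta(n^2r^2/\eps^2)\quad\text{with adaptivity},\qquad
 \Theta(n^3r^2/\eps^2)\quad\text{without}.
\end{equation}
In particular, no choice of regularizer can make a fixed measurement scheme optimal in this regime.

The reconstruction relies on trace preservation, the property that makes channels extremal in the sense of Ref.~\cite{KKEG16}. The part of a channel that has been learned so far fails to preserve the trace exactly on those inputs where something is still missing. Chen and Oufkir exploit this fact together with a regularized Nystr\"om estimator built from two independent batches, and we share both ingredients with them. Related ideas appear in optimal design \cite{KW60} and in ridge leverage score sampling \cite{MM17}. Our new ingredients are an ancilla-free update whose cost scales with the dimension of the subspace under inspection, a way of combining nested subspaces without accumulating errors, and a lower bound that hides a small part of a channel behind a random background.

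\section{Preliminaries}

This section fixes the notation and describes the experiments that we consider.

\subsection{Operators and channels}

Let $\V=\CC^n$ and $\W=\CC^d$. We write $X^*$ for the adjoint and $\norm X$, $\fnorm X$, $\nnorm X$ for the spectral, Frobenius and nuclear norm. For vectors, $\norm{\cdot}$ is the Euclidean norm. The positive semidefinite operators on $\V$ are denoted by $\Pos(\V)$, and those of unit trace are \emph{states}. The projector onto a subspace $\Us$ is $P_\Us$, and $\Us\ominus\Us'$ is the orthogonal complement of $\Us'$ in $\Us$. We say that $A\preceq c$ \emph{on} $\Us$ if $P_\Us AP_\Us\preceq cP_\Us$. For an operator $A$ on $\V$ we abbreviate
\[
 \ul A\coloneqq\1_\W\otimes A .
\]
The letter $C$ denotes absolute constants that may change from line to line, and $x\lesssim y$ means $x\le Cy$.

We identify a linear map $M$ from operators on $\V$ to operators on $\W$ with its Choi matrix $J=\sum_{i,j}M(e_ie_j^*)\otimes e_ie_j^*$. It is a \emph{channel} if $J\succeq0$ and $\Tr_\W J=\1$, and its \emph{Kraus rank} is $\rank J$. We assume throughout that
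\begin{equation}\label{eq:range}
 d\ge2,\qquad n/d\le r\le nd .
\end{equation}
Indeed, the Kraus rank always lies in this range, and for $d=1$ there is only one channel. The diamond norm of a Hermitian $\Delta$ is \cite{Wat18}
\begin{equation}\label{eq:diamond}
 \dnorm\Delta=\max\bigl\{\nnorm{\ul\sigma^{1/2}\Delta\,\ul\sigma^{1/2}}:\ \sigma\text{ a state on }\V\bigr\}.
\end{equation}
Consequently,
\begin{equation}\label{eq:order}
 -G\preceq\Delta\preceq G\quad\Longrightarrow\quad\dnorm\Delta\le\norm{\Tr_\W G}.
\end{equation}

\subsection{Measurement model}

An \emph{experiment} prepares a state of $\V$ and an arbitrary ancilla, applies the channel once, and measures everything. It is described by a process POVM \cite{Zim08}, that is, by operators $F_\omega\succeq0$ with $\sum_\omega F_\omega=\ul\sigma$ for some state $\sigma$. The outcome $\omega$ has probability $\Tr(F_\omega J)$. For continuous outcomes, sums are to be read as integrals.

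A \emph{protocol} performs $N$ experiments and outputs an estimate of $J$. It is \emph{non-adaptive} if all experiments are chosen, possibly at random, before any outcome is seen. Otherwise it is \emph{adaptive}. Our protocols use only the following ancilla-free experiment.

\begin{definition}[Probe]\label{def:probe}
Let $\sigma$ be a state on $\V$. A \emph{probe with weight $\sigma$} draws a unit vector $\psi\in\V$ with density $n\,\psi^*\sigma\psi$ relative to the uniform measure. It sends the complex conjugate of $\sigma^{1/2}\psi/\norm{\sigma^{1/2}\psi}$ through the channel, measures the output in a Haar random basis, and records $\psi$ and the observed basis vector $\phi$.
\end{definition}

Relative to the product of the uniform measures, the pair $(\phi,\psi)$ has density
\begin{equation}\label{eq:law}
 nd\,(\phi\otimes\psi)^*\rho\,(\phi\otimes\psi),\qquad \rho\coloneqq\ul\sigma^{1/2}J\,\ul\sigma^{1/2},
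\end{equation}
where $\rho$ is a state. For $\sigma=\1/n$ this is the ensemble of inputs and eigenbases used in Ref.~\cite{KKEG16}, with a new setting for every shot.

\section{Results}

In the upper bounds, $\eps\in(0,1]$ is the accuracy and $\beta\in(0,1/2]$ is the failure probability. Polynomial time means a number of arithmetic operations and spectral decompositions that is polynomial in $n$, $d$, $1/\eps$ and $\log(1/\beta)$.

\begin{theorem}[Optimal tomography without ancillas]\label{thm:adaptive}
There is a polynomial-time adaptive protocol that uses at most
\begin{equation}
 C\,\frac{ndr^2}{\eps^2}\log\frac1\beta
\end{equation}
probes and has the following property. For every channel $J$ of Kraus rank at most $r$, it outputs a channel $\tilde J$ of Kraus rank at most $r$ such that $\dnorm{\tilde J-J}\le\eps$ with probability at least $1-\beta$.
\end{theorem}

\begin{theorem}[Non-adaptive tomography]\label{thm:fixed}
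The same guarantee can be achieved in polynomial time from
\begin{equation}
 C\,\frac{n^2dr\min\{r,d\}}{\eps^2}\log\frac1\beta
\end{equation}
independent probes with weight $\1/n$.
\end{theorem}

\begin{proof}[Proof idea]
We maintain a completely positive part of the channel and estimate the amount by which it fails to preserve the trace. After a batch of probes, this deficit is large only on a subspace of smaller dimension, and we recurse on that subspace. Non-adaptively, the recursion takes place in the post-processing. Adaptively, the probes follow it, so deeper levels become cheaper.

Used naively, the adaptive recursion loses logarithmic factors in two ways. The deficits of different levels add up on inputs that are superpositions across levels, and the levels compete for input weight. We remove the first loss by enlarging each subspace in the manner of a Krylov method. We remove the second by adding weight in small steps, almost all of which are paid for by an increase of a log-determinant.
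\end{proof}

Our third main result shows that Theorem~\ref{thm:fixed} cannot be improved, even with ancillas and unlimited computation.

\begin{theorem}[Non-adaptive lower bound]\label{thm:lower}
There are absolute constants $c,\eps_0>0$ such that the following holds for $r\ge4\lceil n/d\rceil$ and $\eps\le\eps_0$. If a non-adaptive protocol learns every channel of Kraus rank at most $r$ to diamond norm error $\eps$ with probability at least $2/3$, then
\begin{equation}
 N\ge c\,\frac{n^2dr\min\{r,d\}}{\eps^2}.
\end{equation}
\end{theorem}

\begin{proof}[Proof idea]
For $r\le d$, we let a single random input direction produce an unknown state of rank about $r$. A fixed experiment gives this direction a weight of order $1/n$. A few further random Kraus operators ensure that no outcome is free of background. The information per experiment is then quadratic in that weight.
\end{proof}

Under the assumptions \eqref{eq:range} and for $\eps$ below an absolute constant, every adaptive protocol with success probability $2/3$ needs $\Omega(ndr^2/\eps^2)$ experiments \cite[Theorem~1.3]{CO26}. We obtain the following characterization.

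\begin{corollary}[Sample complexity]
For $\eps$ below an absolute constant and success probability $2/3$, the optimal number of experiments is $\Theta(ndr^2/\eps^2)$. For non-adaptive protocols and $r\ge4\lceil n/d\rceil$, it is larger by a factor $\Theta(\min\{n,nd/r\})$. Both statements hold whether or not ancillas are allowed.
\end{corollary}

The upper bounds also admit a partial derandomization. Recall that a unitary or complex projective $3$-design reproduces the corresponding Haar averages of polynomials of degree $(3,3)$.

\begin{corollary}[Designs]\label{cor:designs}
In Definition~\ref{def:probe}, replace the Haar random basis by the columns of an element of a unitary $3$-design, and the uniform measure for $\psi$ by a complex projective $3$-design. Then Theorems~\ref{thm:adaptive} and~\ref{thm:fixed} remain true, except for the claim of polynomial time.
\end{corollary}

The Clifford group on qubits is a unitary $3$-design \cite{Web16,Zhu17}. Thus random stabilizer inputs and Clifford measurements already attain the optimal non-adaptive rate.

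\section{Reconstruction protocols}

We first describe an update step common to both protocols, and then the protocols themselves. They achieve error $C\eps$, and the theorems follow by rescaling $\eps$.

\subsection{Frames and their deficits}

Write $J=KK^*$, where $K$ has $r$ columns. The matrix $K$ is used only in the analysis. For an operator $B$ on $\V$, put $\Psi(B)\coloneqq K^*\ul BK$.

\begin{definition}[Frame and deficit]
A \emph{frame} is a linear map $Q:\CC^r\to\W\otimes\V$. We set
\begin{equation}
 T(Q)\coloneqq K^*QQ^*K,\qquad H(Q)\coloneqq K\bigl(\1+T(Q)\bigr)^{-1}K^*,\qquad h(Q)\coloneqq\Tr_\W H(Q),
\end{equation}
and call $h(Q)$ the \emph{deficit} of $Q$.
\end{definition}

The identity $\1-(\1+AA^*)^{-1}=A(\1+A^*A)^{-1}A^*$ with $A=K^*Q$ gives
\begin{equation}\label{eq:nystrom}
 J=JQ(\1+Q^*JQ)^{-1}Q^*J+H(Q).
\end{equation}
The first term is a Nystr\"om approximation of $J$ and depends only on the $r$ columns $JQ$. The second term has diamond norm $\norm{h(Q)}$. We start from $h(0)=\1$ and look for a frame with small deficit. The next proposition lets us add input weight $B$ to a frame, compress it back to $r$ columns, and inspect its deficit on a subspace $\Us$.

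\begin{proposition}[Update]\label{prop:update}
Let $Q$ be a frame, $\Us\subset\V$ a non-zero subspace, and $B\in\Pos(\V)$ with $\ran B\subset\Us$. Let $\sigma$ be a state and $w,\kappa>0$ such that
\begin{equation}\label{eq:cover}
 QQ^*+\ul B\preceq w\,\ul\sigma,\qquad P_\Us\preceq\kappa\,\sigma .
\end{equation}
Let $0<\delta\le1/8$, $\eta>0$ and $0<\beta\le1/2$. From
\begin{equation}\label{eq:cost}
 C\Bigl(\frac{w^2(r+d\rank B)}{\delta^2}+\frac{\kappa w\,dr}{\delta\eta}+dr^2\dim\Us\Bigr)\log\frac1\beta
\end{equation}
probes with weight $\sigma$ one can compute a frame $Q'$ with $Q'Q'^*\preceq QQ^*+\ul B$ and a Hermitian operator $\hat h$ on $\Us$. If $\Us=\V$, one also obtains a channel $\tilde J$ of Kraus rank at most $r$. The time is polynomial in $n$, $d$ and the number of probes. With probability at least $1-\beta$,
\begin{enumerate}[label=\upshape(\roman*)]
\item $0\preceq T(Q)+\Psi(B)-T(Q')\preceq2\delta\1$,
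\item $(1-2\delta)P_\Us h(Q')P_\Us-\eta P_\Us\preceq\hat h\preceq(1+2\delta)P_\Us h(Q')P_\Us+\eta P_\Us$,
\item if $\Us=\V$, then $\dnorm{\tilde J-J}\le4\norm{\hat h}+2\eta\le5\norm{h(Q')}+6\eta$.
\end{enumerate}
Statements {\upshape(ii)} and {\upshape(iii)} also hold if the Kraus rank of $J$ exceeds $r$, with $K$ enlarged accordingly.
\end{proposition}

We call this an \emph{update with $(\Us,B)$}. Each update uses fresh probes and replaces $Q$ by $Q'$. It is \emph{successful} if (i)--(iii) hold.

\subsection{The non-adaptive protocol}\label{sec:fixed}

For $k\ge0$ define
\begin{equation}
 u_k=64^k\max\{1,r/d\},\qquad \eta_k=2^{-k}\eps,\qquad \delta_k=2^{-k-3},\qquad
 b_k=\frac r{u_k\eta_k}=\frac{\min\{r,d\}}{32^k\,\eps}.
\end{equation}
Let $\ell\ge0$ be minimal with $u_\ell\ge n$. Start with $Q=0$ and $\Us_\ell=\V$. For $k=\ell,\ell-1,\dots,0$, do the following.
\begin{enumerate}
\item Update with $(\V,b_kP_{\Us_k})$, using $\sigma=\1/n$, $w=2nb_k$, $\kappa=n$, accuracies $\delta_k,\eta_k$ and failure probability $2^{-k-1}\beta$.
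\item If $k\ge1$, compress $\hat h$ to $\Us_k$. Let $\Us_{k-1}\subset\Us_k$ be spanned by eigenvectors for the $\lfloor u_{k-1}\rfloor$ largest eigenvalues of the compression.
\end{enumerate}
The output is the channel $\tilde J$ of the last update. All probes have weight $\1/n$, so the data can be collected beforehand.

\subsection{The adaptive protocol}\label{sec:adaptive}

Along with the frame, we keep an operator $S\in\Pos(\V)$ such that $QQ^*\preceq\ul S$. Initially $Q=0$ and $S=\1/n$. An update with $(\Us,B)$ first replaces $S$ by $S+B$ and then uses
\begin{equation}
 \sigma=\frac12\Bigl(\frac S{\Tr S}+\frac{P_\Us}{\dim\Us}\Bigr),\qquad w=2\Tr S,\qquad\kappa=2\dim\Us .
\end{equation}
These choices satisfy Eq.~\eqref{eq:cover}.

The protocol runs in phases. A \emph{phase with parameters $(\xi,\beta)$} is meant to reduce the norm of the deficit from $\xi$ to $\xi/2$. It is a recursion whose levels are numbered $j=j_0,j_0+1,\dots$, where $j_0=100$. Put
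\begin{equation}
 a_j=2^{j^4},\qquad n_{j_0}=n,\qquad n_{j+1}=n_j/a_j .
\end{equation}
Updates at level $j$ use $\delta=a_j^{-6}$, $\eta=\xi a_j^{-6}$ and failure probability $\beta a_j^{-6}$. The procedure $\Reduce_j(\Us)$ does nothing if $\Us=\{0\}$. Otherwise it has three steps.
\begin{enumerate}
\item If $d\dim\Us\le ra_j^{-4}$, update with $(\Us,4d\,P_\Us/\xi)$ and return.
\item Update with $(\Us,0)$. Let $P$ always denote the spectral projector of the latest $\hat h$ for the eigenvalues above $\xi/4$. As long as $\rank P>n_ja_j^{-2}$, update with
\begin{equation}\label{eq:step}
 (\Us,B),\qquad B=\frac r{\xi a_j^4}\,\frac P{\rank P}.
\end{equation}
\item Set $\Us_0=\ran P$. For $i=0,\dots,j^4-1$, call $\Reduce_{j+1}(\Us_i)$, then update with $(\Us,0)$ at level $j$ to obtain an estimate $\hat h_i$, and set
\begin{equation}\label{eq:krylov}
 \Us_{i+1}=\Us_i+\hat h_i\,\Us_i .
\end{equation}
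\end{enumerate}
The phase consists of the call $\Reduce_{j_0}(\V)$. It is stopped early if an update would raise the total trace added to $S$ in this phase above $41r/\xi$.

Let $L=\lceil\log_2(1/\eps)\rceil$. The protocol runs phases with parameters $(2^{-l},2^{l-L-1}\beta)$ for $l=0,\dots,L-1$. It then updates with $(\V,0)$, using $\delta=1/8$, $\eta=\eps$ and failure probability $\beta/2$, and outputs $\tilde J$.

\section{Proofs}

We first establish the properties of a single update. We then analyse the two protocols and finally prove the lower bound.

\subsection{Auxiliary statements}

All statistical input to the upper bounds is contained in the following lemma, which is proved in the appendix. The ambient dimension $n$ does not appear in its bounds.

\begin{lemma}[Estimation from probes]\label{lem:estimation}
Let $\rho$ be as in Eq.~\eqref{eq:law}, let $\tau>0$, and let $R:\CC^s\to\W\otimes\V$ be known with $\norm R\le1$. Each of the following tasks can be solved with probability at least $1-\beta$, in time polynomial in the dimensions and the number of probes.
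\begin{enumerate}[label=\upshape(\alph*)]
\item From $Cs(1+\tau^{-2})\log(1/\beta)$ probes, find a Hermitian estimate of $R^*\rho R$ with spectral norm error at most $\tau$.
\item Let $s=r$ and let $A$ be a known operator on $\V$ with $\norm A\le1$ and rank $u\ge1$. From $C(dr\tau^{-2}+udr^2)\log(1/\beta)$ probes, find an estimate of $\ul A\rho R$ whose error $E$ obeys $\norm{\Tr_\W EE^*}\le\tau^2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:update}]
Choose $\tilde Q$ with $s=r+d\rank B$ columns and $\tilde Q\tilde Q^*=QQ^*+\ul B$. With inverses taken on the support of $\sigma$, put $R=w^{-1/2}\ul\sigma^{-1/2}\tilde Q$ and $A=\kappa^{-1/2}P_\Us\sigma^{-1/2}$. By Eq.~\eqref{eq:cover}, both are contractions, $\tilde Q=\sqrt w\,\ul\sigma^{1/2}R$ and $P_\Us=\sqrt\kappa A\sigma^{1/2}$.

\emph{Compression.} Let $\Gamma=\tilde Q^*J\tilde Q=wR^*\rho R$. Lemma~\ref{lem:estimation}(a) with $\tau=\delta/w$ gives $\hat\Gamma$ with $\norm{\hat\Gamma-\Gamma}\le\delta$. Let the columns of $X$ be orthonormal eigenvectors for the $r$ largest eigenvalues of $\hat\Gamma$. Set $Q'=\tilde QX$ and $\Pi=\1-XX^*$. Then $Q'Q'^*\preceq QQ^*+\ul B$ and
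\[
 T(Q)+\Psi(B)-T(Q')=K^*\tilde Q\,\Pi\,\tilde Q^*K\succeq0 .
\]
The norm of this operator equals $\norm{\Pi\Gamma\Pi}$. Since $\rank\Gamma\le r$, Weyl's inequality gives $\Pi\hat\Gamma\Pi\preceq\delta\Pi$. Hence $\norm{\Pi\Gamma\Pi}\le2\delta$, which is (i). The rank of $J$ is not used again.

\emph{Columns.} Let $F=\ul{P_\Us}JQ'=\sqrt{\kappa w}\,\ul A\rho RX$. Apply Lemma~\ref{lem:estimation}(b) to fresh probes, with $\tau^2=\delta\eta/(\kappa w)$. This gives $\hat F=F+E$, which we may take to have columns in $\W\otimes\Us$, such that $G\coloneqq EE^*/\delta$ satisfies $\Tr_\W G\preceq\eta P_\Us$. Both applications of the lemma are run with failure probability $\beta/2$. Since $s\le2dr^2\dim\Us$, their cost is bounded by \eqref{eq:cost}. Define
\[
 \hat J=\hat F(\1+X^*\hat\Gamma X)^{-1}\hat F^*,\qquad \hat h=P_\Us-\Tr_\W\hat J .
\]
The inverted matrix is positive definite unless the estimation has failed. If it is not, we put $\hat J=0$.

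\emph{Error bound.} Write $J_\Us$ and $H_\Us$ for the compressions of $J$ and $H(Q')$ to $\W\otimes\Us$, and consider
\[
 \Lambda=\begin{pmatrix}J_\Us&F\\F^*&\1+X^*\Gamma X\end{pmatrix},\qquad
 \hat\Lambda=\begin{pmatrix}J_\Us&\hat F\\\hat F^*&\1+X^*\hat\Gamma X\end{pmatrix}.
\]
Positivity of $J$ implies $\Lambda\succeq0\oplus\1$. From $2|v^*Ey|\le v^*Gv+\delta\norm y^2$ we get
\[
 \pm(\hat\Lambda-\Lambda)\preceq G\oplus2\delta\1\preceq(G\oplus0)+2\delta\Lambda .
\]
The Schur complement of a positive definite lower right block is the quadratic form obtained by minimizing over the second component. It is therefore monotone. By Eq.~\eqref{eq:nystrom}, the Schur complements of $\Lambda$ and $\hat\Lambda$ are $H_\Us$ and $J_\Us-\hat J$. Thus
\begin{equation}\label{eq:sandwich}
 (1-2\delta)H_\Us-G\preceq J_\Us-\hat J\preceq(1+2\delta)H_\Us+G .
\end{equation}
Taking the partial trace and using $\Tr_\W J_\Us=P_\Us$ proves (ii).

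Now let $\Us=\V$. By Eq.~\eqref{eq:sandwich}, $\pm(J-\hat J)\preceq J-\hat J+2G$, so Eq.~\eqref{eq:order} gives $\dnorm{J-\hat J}\le\norm{\hat h}+2\eta$. If $\norm{\hat h}\ge1$, any channel of Kraus rank at most $r$ satisfies the first bound in (iii). Otherwise let $D=(\1-\hat h)^{1/2}$. Then $\tilde J=\ul D^{-1}\hat J\ul D^{-1}$ is a channel of Kraus rank at most $r$, and
\[
 \hat J-\tilde J=(\ul D-\1)\tilde J\ul D+\tilde J(\ul D-\1).
\]
For every state $\sigma'$ and operator $A'$ on $\V$ we have $\fnorm{(\ul{\sigma'})^{1/2}\ul{A'}\tilde J^{1/2}}\le\norm{A'}$. H\"older's inequality and Eq.~\eqref{eq:diamond} therefore give $\dnorm{\hat J-\tilde J}\le\norm{D-\1}(\norm D+1)\le3\norm{\hat h}$. This proves the first bound in (iii). The second follows from (ii).
\end{proof}

\begin{lemma}[Effect of an update]\label{lem:effect}
Let $T,h$ and $T',h'$ belong to the frames before and after a successful update with $(\Us,B)$. Then
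\begin{enumerate}[label=\upshape(\alph*)]
\item $h'\preceq(1+2\delta)h$,
\item if $B=bP$ for a projector $P$ and $b>0$, then $\Tr(Ph')\le r/b$ and $h'\preceq\min\{r,d\}/b$ on $\ran P$,
\item $\log\det(\1+T')-\log\det(\1+T)\ge\Tr(Bh')-2\delta r$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (i), $\1+T\preceq(1+2\delta)(\1+T')$, and inversion gives (a).

The operator $\ul B^{1/2}H(Q')\ul B^{1/2}$ has the same non-zero eigenvalues as the $r\times r$ matrix $(\1+T')^{-1/2}\Psi(B)(\1+T')^{-1/2}$. These are at most $1$, because $\Psi(B)\preceq\1+T'$. So the operator has trace at most $r$ and is bounded by $\ul P$. Its partial trace $bPh'P$ thus has trace at most $r$ and norm at most $d$, which gives (b).

By concavity of $\log\det$, the left side of (c) is at least $\Tr[(\1+T')^{-1}(T'-T)]$. Now use $T'-T\succeq\Psi(B)-2\delta\1$ and $\Tr[(\1+T')^{-1}\Psi(B)]=\Tr(Bh')$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:fixed}}

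In step $k$ of Section~\ref{sec:fixed} we have $QQ^*+\ul B\preceq\sum_{i\ge k}b_i\1\preceq2b_k\1$, so Eq.~\eqref{eq:cover} holds. Put
\[
 N_0=\frac{n^2dr^2}{u_0\eps^2}=\frac{n^2dr\min\{r,d\}}{\eps^2}.
\]
We have $r+d\dim\Us_k\le2du_k$ and $u_k\le64n$. Up to constants, the three terms in \eqref{eq:cost} are therefore at most
\[
 \frac{n^2b_k^2du_k}{\delta_k^2}\lesssim4^{-k}N_0,\qquad
 \frac{n^2b_kdr}{\delta_k\eta_k}\lesssim8^{-k}N_0,\qquad
 ndr^2\lesssim64^{-k}N_0 .
\]
Multiplying by $\log(2^{k+1}/\beta)$ and summing gives $O(N_0\log(1/\beta))$ probes.

With probability at least $1-\beta$ all updates are successful. Let $h_k$ be the deficit after step $k$. For $k\ge1$, Lemma~\ref{lem:effect}(b) gives $\Tr(P_{\Us_k}h_k)\le u_k\eta_k$. Apart from the $\lfloor u_{k-1}\rfloor$ largest ones, the eigenvalues of the compression of $h_k$ to $\Us_k$ are thus at most $64\eta_k$. By (ii) and monotonicity of eigenvalues, $\hat h\preceq81\eta_k$ on $\Us_k\ominus\Us_{k-1}$. The other half of (ii) then gives $h_k\preceq110\eta_k$ on this subspace. By Lemma~\ref{lem:effect}(a), the later steps increase the deficit by a factor of at most $\exp(2\sum_i\delta_i)\le2$. Finally, Lemma~\ref{lem:effect}(b) gives $h_0\preceq\eps$ on $\Us_0$.

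If projectors $P_i$ sum to $\1$ and $h\succeq0$, then $\norm h=\norm{\sum_ih^{1/2}P_ih^{1/2}}\le\sum_i\norm{P_ihP_i}$. Hence
\[
 \norm{h_0}\le\eps+220\sum_{k\ge1}\eta_k=221\eps ,
\]
and (iii) yields $\dnorm{\tilde J-J}\lesssim\eps$. \qed

\subsection{Proof of Theorem~\ref{thm:adaptive}}

\begin{proposition}[Halving the deficit]\label{prop:phase}
Let $0<\xi\le1$, and suppose that $\Tr S\le41r/\xi$ at the start of a phase with parameters $(\xi,\beta)$. Then the phase uses at most $Cndr^2\xi^{-2}\log(1/\beta)$ probes and ends with $\Tr S\le82r/\xi$. If it starts with $\norm{h(Q)}\le\xi$, then it ends with $\norm{h(Q)}\le\xi/2$ with probability at least $1-\beta$.
\end{proposition}

\begin{proof}
\emph{Step 1: cost.} The bounds in this step hold for all measurement outcomes. The stopping rule gives $\Tr S\le82r/\xi$. Every call of $\Reduce_j$ has $\dim\Us\le n_j$. This follows by induction, because Eq.~\eqref{eq:krylov} gives
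\[
 \dim\Us_i\le2^in_ja_j^{-2}\le n_{j+1}.
\]
In particular, the recursion has finite depth. There are at most $\prod_{j_0\le i<j}i^4\le a_j$ calls at level $j$. By the stopping rule, they perform at most $41a_j^4$ updates of the form \eqref{eq:step} in total. The number of updates at level $j$ is thus at most $41a_j^4+a_j(j^4+1)\le a_j^5$. It follows that
\begin{equation}\label{eq:deltas}
 \sum_{\text{updates at levels}\,\ge j}\delta\ \le\ \sum_{i\ge j}\frac1{a_i}\ \le\ \frac2{a_j}.
\end{equation}
In the same way, the failure probabilities add up to less than $\beta$.

Whenever level $j$ is reached, $r\le a_j^5dn_j$. For $j=j_0$ this follows from $r\le nd$. For $j>j_0$, the calling procedure did not return in its first step, so $r<a_{j-1}^4dn_{j-1}=a_{j-1}^5dn_j$. Inserting this, $w\le164r/\xi$ and $\kappa\le2n_j$ into \eqref{eq:cost} shows that an update at level $j$ costs at most $Ca_j^{18}n_jdr^2\xi^{-2}\log(1/\beta)$ probes. The claimed total follows from
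\begin{equation}\label{eq:sum}
 \sum_{j\ge j_0}a_j^{23}n_j=n\sum_{j\ge j_0}2^{\,23j^4-\sum_{i=j_0}^{j-1}i^4}\le Cn .
\end{equation}
The series converges because the inner sum grows like $j^5/5$.

From now on, assume that the initial deficit has norm at most $\xi$ and that all updates are successful. By Lemma~\ref{lem:effect}(a) and Eq.~\eqref{eq:deltas}, the deficit has norm at most $2\xi$ throughout the phase. So every update at level $j$ satisfies
\begin{equation}\label{eq:drift}
 h'\preceq h+4\delta\xi\1,\qquad\norm{\hat h-P_\Us h'P_\Us}\le5a_j^{-6}\xi .
\end{equation}

\emph{Step 2: the phase is not stopped early.} Call an update of the form \eqref{eq:step} \emph{productive} if $\Tr(Bh')\ge(\xi/8)\Tr B$. We first show that the remaining updates add little trace.

Fix a call of $\Reduce_j(\Us)$. For each update of the form \eqref{eq:step} in its second step, let $D=h+4\delta\xi\1-h'$, which is positive semidefinite. By telescoping, the numbers $\Tr(P_\Us D)$ add up to at most $(2+8/a_j)\xi n_j\le3\xi n_j$. The definition of $P$ and Eq.~\eqref{eq:drift} give $\Tr(Ph)\ge(\frac14-5a_j^{-6})\xi\rank P$. If the update is not productive, it follows that
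\[
 \Tr(P_\Us D)\ge\Tr(PD)\ge\Bigl(\frac18-5a_j^{-6}\Bigr)\xi\rank P\ge\frac{\xi n_j}{9a_j^2}.
\]
Hence this happens at most $27a_j^2$ times in the call. A call that returns in its first step adds trace at most $4r/(\xi a_j^4)$. All updates of the phase other than the productive ones therefore add trace at most
\[
 \sum_{j\ge j_0}a_j\cdot27a_j^2\cdot\frac r{\xi a_j^4}\le\frac r\xi .
\]

At any moment of the phase, let $S'$ be the sum of the operators $B$ added so far, and write $\Tr S'=xr/\xi$. Let $T$ belong to the current frame and $T_{\rm in},h_{\rm in}$ to the initial one. Summing Lemma~\ref{lem:effect}(c) and using Eq.~\eqref{eq:deltas} gives
\[
 \log\frac{\det(\1+T)}{\det(\1+T_{\rm in})}\ge\frac{(x-1)r}8-r .
\]
On the other hand, (i) implies $T\preceq T_{\rm in}+\Psi(S')$. By the inequality of arithmetic and geometric means,
\[
 \log\frac{\det(\1+T)}{\det(\1+T_{\rm in})}
 \le r\log\Bigl(1+\frac{\Tr[(\1+T_{\rm in})^{-1}\Psi(S')]}r\Bigr)
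 =r\log\Bigl(1+\frac{\Tr(S'h_{\rm in})}r\Bigr)\le r\log(1+x).
\]
Thus $(x-9)/8\le\log(1+x)$, which forces $x<40$. No single update adds trace more than $r/\xi$, so the stopping rule is never triggered.

\emph{Step 3: the final deficit.} Put $\lambda_j=\frac14+11\sum_{i\ge j}i^{-2}$. We show by downward induction on $j$ that $h\preceq\lambda_j\xi$ on $\Us$ when $\Reduce_j(\Us)$ returns. Since $\lambda_{j_0}\le\frac14+\frac{11}{99}<\frac12$, this will finish the proof. The claim is empty for $\Us=\{0\}$. If the call returns in its first step, the claim follows from Lemma~\ref{lem:effect}(b).

In the remaining case let $\gamma=j^{-2}$. By Eqs.~\eqref{eq:deltas} and~\eqref{eq:drift}, each estimate at level $j$ has error at most $\gamma\xi$, and the deficit grows by at most $\gamma\xi\1$ between any two moments of the call. The last estimate in the second step is at most $\xi/4$ on $\Us\ominus\Us_0$, which contains $\Us\ominus\Us_i$. Together with the induction hypothesis, this gives for every $i$
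\[
 \hat h_i\preceq(\tfrac14+3\gamma)\xi\ \text{ on }\Us\ominus\Us_i,\qquad
 \hat h_i\preceq(\lambda_{j+1}+2\gamma)\xi\ \text{ on }\Us_i,\qquad
 \norm{\hat h_i}\le3\xi .
\]

Let $v\in\Us$ be a unit vector. The $j^4$ subspaces $\Us_{i+1}\ominus\Us_i$ are mutually orthogonal. We can therefore choose $i$ such that the component of $v$ in $\Us_{i+1}\ominus\Us_i$ has norm at most $\gamma$. Write $v=v_1+v_2$ with $v_1\in\Us_i$ and $v_2\in\Us\ominus\Us_i$. By Eq.~\eqref{eq:krylov}, $\hat h_iv_1\in\Us_{i+1}$. So only that small component contributes to the cross term, and $|v_2^*\hat h_iv_1|\le3\gamma\xi$. Consequently,
\[
 v^*\hat h_iv\le(\lambda_{j+1}+3\gamma)\xi+6\gamma\xi .
\]
The deficit $h$ at the end of the call satisfies $v^*hv\le v^*\hat h_iv+2\gamma\xi\le\lambda_j\xi$, as claimed.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adaptive}]
Initially $h=\1$ and $\Tr S=1$. Apply Proposition~\ref{prop:phase} to the $L$ phases in turn. They end with $\Tr S\le41r2^L$ and, with probability at least $1-\beta/2$, with $\norm h\le2^{-L}\le\eps$. They use at most
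\[
 Cndr^2\sum_{l=0}^{L-1}4^l\log\bigl(2^{L+1-l}/\beta\bigr)\lesssim\frac{ndr^2}{\eps^2}\log\frac1\beta
\]
probes. By \eqref{eq:cost}, the last update uses $O((r^3+ndr^2)\eps^{-2}\log(1/\beta))$ probes, which is of the same order since $r\le nd$. If it is successful, Lemma~\ref{lem:effect}(a) and (iii) give $\dnorm{\tilde J-J}\le13\eps$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

We bound the mutual information by a $\chi^2$-divergence, as is standard in state tomography \cite{HHJWY17,LN22}. As in Ref.~\cite{BGM26}, the unknown parameter sits in an off-diagonal block, where it does not affect trace preservation.

\paragraph{The hard instances.}
Let $m=\lceil n/d\rceil$, $r_1=r-3m\ge r/4$ and $d'=\lfloor d/2\rfloor\ge d/3$. We distinguish two cases:
\[
 \text{(A)}\quad r_1<d:\ \ k=1,\ q=\min\{r_1,d'\};\qquad
 \text{(B)}\quad r_1\ge d:\ \ k=\lfloor r_1/d\rfloor,\ q=kd' .
\]
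With $p=kd'$, in both cases
\begin{equation}\label{eq:pq}
 r/24\le q\le p,\qquad kd\le3p,\qquad k\le\max\{1,r/d\}\le n .
\end{equation}
Draw the following objects independently.
\begin{itemize}
\item A uniformly random subspace $\Us\subset\V$ of dimension $k$.
\item A uniformly random pair of orthogonal subspaces $\W_1,\W_2\subset\W$ of dimensions $q/k$ and $d'$.
\item Independent standard complex Gaussian vectors $g_1,\dots,g_{2m}\in\W\otimes\V$, conditioned on $\Tr_\W\sum_ig_ig_i^*\preceq c_1md\,\1$.
\item A uniformly random $p\times q$ matrix $Z$ with entries $\pm p^{-1/2}$, conditioned on $\norm Z\le c_2$.
\end{itemize}
Since $md\ge n$ and $q\le p$, the usual norm bound for matrices with independent subgaussian entries \cite[Theorem~4.4.5]{Ver18} provides absolute constants $c_1,c_2\ge1$ for which both conditions have probability at least $0.99$. Let $\eps_0=1/(20c_2^2)$ and $\alpha=20c_2\eps\le1/c_2$.

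Fix orthonormal bases of $\W_1\otimes\Us$ and $\W_2\otimes\Us$, which have dimensions $q$ and $p$. On their direct sum define
\[
 X_Z=\frac k{4q}\begin{pmatrix}\1&\alpha Z^*\\\alpha Z&\alpha^2ZZ^*\end{pmatrix}\ \text{ in case (A)},\qquad
 X_Z=\frac k{4q}\begin{pmatrix}\1&\alpha Z^*\\\alpha Z&\1\end{pmatrix}\ \text{ in case (B)}.
\]
This operator is positive semidefinite and has rank at most $r_1$. Its partial trace is $\frac{1+\alpha^2}4P_\Us$ in case (A) and $\frac12P_\Us$ in case (B), independently of $Z$. The background is
\[
 J_{\rm b}=\frac1{2c_1md}\sum_{i=1}^{2m}g_ig_i^* .
\]
The operator $\1-\Tr_\W(J_{\rm b}+X_Z)$ is positive semidefinite. Since $md\ge n$, it can be written as $\sum_{i\le m,\,l\le d}y_{il}y_{il}^*$ with vectors that do not depend on $Z$. Put $f_i=\sum_le_l\otimes y_{il}$. Then
\[
 J_Z=X_Z+J_{\rm b}+\sum_{i=1}^mf_if_i^*
\]
is a channel of Kraus rank at most $r_1+3m=r$.

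Let $\theta$ collect all random choices other than $Z$, including the protocol's choice of experiments. Let $\omega_1,\dots,\omega_N$ be the outcomes. We estimate $I=I(Z;\omega_1,\dots,\omega_N\mid\theta)$ from both sides.

\paragraph{Information required.}
Suppose that two admissible matrices $Z,Z'$ differ in a fraction $\nu$ of their entries. Use $\sigma=P_\Us/k$ in Eq.~\eqref{eq:diamond}. Deleting the two diagonal blocks does not increase the nuclear norm, so
\[
 \dnorm{J_Z-J_{Z'}}\ge\frac\alpha{2q}\nnorm{Z-Z'}\ge\frac\alpha{2q}\cdot\frac{\fnorm{Z-Z'}^2}{2c_2}=\frac{\alpha\nu}{c_2}=20\eps\nu .
\]
Given $\theta$, round the output of the protocol to the nearest $J_{Z'}$. With probability at least $2/3$ this gives $\nu\le1/10$. The expected fraction of wrong signs is thus at most $2/5$. Let $\mathrm H_2$ be the binary entropy in nats. Subadditivity of entropy and concavity of $\mathrm H_2$ give
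\begin{equation}\label{eq:required}
 I\ge pq\log2+\log0.99-pq\,\mathrm H_2(2/5)\ge pq/100 .
\end{equation}

\paragraph{Information obtained.}
Because the protocol is non-adaptive, the outcomes are independent given $(Z,\theta)$. Hence $I\le\sum_iI(Z;\omega_i\mid\theta)$. Moreover, the experiments are independent of the channel, so we may fix one of them and average over the remaining randomness. Refining its outcomes, we can assume that $F_\omega=t_\omega t_\omega^*$ with $t_\omega\ne0$. Then $\sum_\omega\norm{t_\omega}^2=\Tr\ul\sigma=d$. The relative entropy is at most the $\chi^2$-divergence, $J_Z\succeq J_{\rm b}$, and $J_{\rm b}$ is independent of $(\Us,\W_1,\W_2)$. The information from this experiment is therefore at most
\begin{equation}\label{eq:chi}
 \sum_\omega\EE\bigl[\Var_Z(t_\omega^*X_Zt_\omega)\bigr]\;\EE\Bigl[\frac1{t_\omega^*J_{\rm b}t_\omega}\Bigr].
\end{equation}

Fix $t\ne0$. Dropping the conditioning on $Z$ and on the $g_i$ costs a factor of at most $1/0.99$ in each of the two expectations. The variable $\sum_i|t^*g_i|^2/\norm t^2$ then has a Gamma distribution of shape $2m$, and its inverse has mean $1/(2m-1)$. Thus
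\begin{equation}\label{eq:background}
 \EE\bigl[1/(t^*J_{\rm b}t)\bigr]\lesssim d/\norm t^2 .
\end{equation}
Let $t_1,t_2$ be the components of $t$ in $\W_1\otimes\Us$ and $\W_2\otimes\Us$, and let $t'=\ul{P_\Us}t$. For independent signs,
\[
 \EE_Z|t_2^*Zt_1|^2=\frac{\norm{t_1}^2\norm{t_2}^2}p,\qquad
 \Var_Z\norm{Z^*t_2}^2\le\frac{2q\norm{t_2}^4}{p^2}.
\]
We have $\norm{t_2}\le\norm{t'}$, and the average of $\norm{t_1}^2$ over $\W_1$ is $\frac q{kd}\norm{t'}^2\le\frac qp\norm{t'}^2$. Next, $\norm{t'}^2$ is a sum of $k$ terms $v^*(\Tr_\W tt^*)v$ with uniformly distributed unit vectors $v$. Each has second moment at most $2\norm t^4/n^2$, so $\EE\norm{t'}^4\le2(k/n)^2\norm t^4$. Altogether,
\begin{equation}\label{eq:variance}
 \EE\bigl[\Var_Z(t^*X_Zt)\bigr]\lesssim\alpha^2\,\frac{k^2}{q^2}\cdot\frac q{p^2}\cdot\frac{k^2}{n^2}\,\norm t^4 .
\end{equation}
Inserting \eqref{eq:background} and \eqref{eq:variance} into \eqref{eq:chi} and using $kd\le3p$ gives $I\lesssim N\alpha^2k^2/(qn^2)$. By Eqs.~\eqref{eq:required} and~\eqref{eq:pq},
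\[
 N\gtrsim\frac{pq^2n^2}{\eps^2k^2}\gtrsim\frac{n^2dr^2}{\eps^2k}\ge\frac{n^2dr\min\{r,d\}}{\eps^2}.
\]
This proves Theorem~\ref{thm:lower}. \qed

\section{Discussion and outlook}

We close with one consequence of the proofs and with the limits of the results.

\paragraph*{Error bars without a rank assumption}
The number of probes in both protocols is bounded regardless of the channel, and Proposition~\ref{prop:update}(iii) holds at any rank. The computable number $4\norm{\hat h}+2\eta$ from the last update is therefore a valid diamond norm error bar for every channel. Low rank is needed only to guarantee that it is small. We have not proved an a priori bound for channels that are only approximately of low rank.

\paragraph*{Constants and rounds of adaptivity}
The absolute constant in Eq.~\eqref{eq:sum} is enormous. Theorem~\ref{thm:adaptive} identifies the optimal order, but its parameters are not meant for the laboratory. Non-zero subspaces occur only at levels with $j^5\lesssim\log(2n)$, so the weight $\sigma$ changes at most $n^{o(1)}\log(2/\eps)$ times. This bound is larger than the $O(\log n)$ rounds of Ref.~\cite{CO26}. Theorems~\ref{thm:fixed} and~\ref{thm:lower} give the cost of one round. The cost of two or more rounds is open.

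\paragraph*{The smallest ranks}
Some lower bound on $r$ is necessary in Theorem~\ref{thm:lower}, since isometries can be learned non-adaptively with $O(nd/\eps^2)$ experiments \cite{CGOYZ26,CO26}. For $n=d$, the non-adaptive cost remains undetermined only for $r=2$ and $r=3$.

\paragraph*{Measurement settings}
We have counted channel uses and allowed a new setting for each of them. Compressed sensing also economizes on the number of distinct settings \cite{KKEG16,KKEG19}. It would be interesting to know whether both resources can be optimal at the same time.

\appendix
\section{Appendix}

Here we prove Lemma~\ref{lem:estimation} and Corollary~\ref{cor:designs}. We use Bernstein's inequality and standard net arguments \cite{Ver18}, as well as the following result.

\begin{theorem}[Tikhomirov {\cite[Corollary~2]{Tik18}}]\label{thm:tik}
Let $z_1,\dots,z_N$ be independent copies of a centered random vector $z\in\RR^m$ with identity covariance and $\EE|\langle z,v\rangle|^8\le b$ for all unit vectors $v$. If $N\ge2m$, then with probability at least $1-1/m$,
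\[
 \Bigl\lVert\frac1N\sum_iz_iz_i^T-\1\Bigr\rVert\le C_b\Bigl(\frac{\max_i\norm{z_i}^2}N+\sqrt{\frac mN}\Bigr),
\]
where $C_b$ depends only on $b$.
\end{theorem}

\subsection{Moments of a probe}

Put $x=\sqrt{d+1}\,\phi$ and $y=\sqrt{n+1}\,\psi$. We use the usual linear inversion estimator \cite{GKKT20,SKKG22,Ouf23},
\[
 Y=(xx^*-\1)\otimes(yy^*-\1)=xx^*\otimes yy^*-Y_0,\qquad Y_0=xx^*\otimes\1+\1\otimes yy^*-\1 .
\]
For uniform $\phi$ and any operator $A$ on $\W$, we have $\EE[d\,(\phi^*A\phi)(xx^*-\1)]=A$. The same holds on $\V$. Under the law \eqref{eq:law}, linearity therefore gives
\begin{equation}\label{eq:means}
 \EE Y=\rho,\qquad\EE[xx^*\otimes yy^*]=\rho+\Tr_\V\rho\otimes\1+\1\otimes\Tr_\W\rho+\1 .
\end{equation}

\begin{lemma}[Moments]\label{lem:moments}
Let $\norm\cdot_{L^p}$ refer to the law \eqref{eq:law}, with $p\ge2$. For all vectors $v$ and matrices $Z,X$ of suitable size,
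\begin{gather}
 \bigl\lVert\,\norm{Z^*x}\,\bigr\rVert_{L^p}\lesssim\sqrt p\,\fnorm Z,\qquad
 \norm{v^*y}_{L^p}\lesssim\sqrt p\,\norm v,\qquad
 \norm{v^*(x\otimes y)}_{L^p}\lesssim p\norm v,\label{eq:mom1}\\
 \norm{\Tr(XY_0)}_{L^p}\lesssim p\nnorm X,\qquad
 \norm{\Tr(XY)}_{L^4}\lesssim\fnorm X .\label{eq:mom2}
\end{gather}
\end{lemma}

\begin{proof}
First let $\phi,\psi$ be independent and uniform. Then $x$ and $y$ are subgaussian vectors. Minkowski's inequality gives the first two bounds in \eqref{eq:mom1}, and conditioning on $x$ gives the third. The bound on $\Tr(XY_0)$ follows from singular value decompositions of the two partial traces of $X$, whose nuclear norms are at most $\nnorm X$.

For an operator $A$ on $\W$ with traceless part $A_0$, we have
\[
 \Tr[A(xx^*-\1)]=(d+1)\,\phi^*A_0\phi+\Tr A/d .
\]
Write a standard complex Gaussian vector as $g=\norm g\phi$. The factors are independent, and $\norm g^2$ has $L^8$ norm at least $d$. By Gaussian hypercontractivity, $g^*A_0g$ has $L^8$ norm $O(\fnorm{A_0})$. So the displayed variable has $L^8$ norm $O(\fnorm A)$. Apply this conditionally on $y$ to $A=\Tr_\V[X(\1\otimes(yy^*-\1))]$. Then apply the corresponding bound on $\V$ to each entry of $A$ and use Minkowski's inequality. This shows that $\Tr(XY)$ has $L^8$ norm $O(\fnorm X)$.

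By \eqref{eq:mom1} and convexity, the density \eqref{eq:law} has bounded $L^2$ norm under the uniform measure. By the Cauchy--Schwarz inequality, an $L^p$ norm under \eqref{eq:law} is thus at most a constant times the $L^{2p}$ norm under the uniform measure. This transfers all the bounds.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:estimation}}

In both parts the error is measured in a norm that is computable in polynomial time. It suffices to achieve error $\tau/3$ with probability $3/4$. Indeed, we can then repeat the estimate $O(\log(1/\beta))$ times and select one that is within $2\tau/3$ of a majority of all estimates.

\paragraph{Part (a).}
Factoring $R$ through its range, we may assume that it is an isometry. We show that $N\ge Cs$ probes give error $O(\sqrt{s/N})$. Let $z=R^*(x\otimes y)$, so that $R^*\rho R=\EE zz^*-\EE R^*Y_0R$. By \eqref{eq:mom2}, Bernstein's inequality and a net of the unit sphere of $\CC^s$, the empirical mean of $R^*Y_0R$ has the required accuracy with probability at least $0.9$.

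Set $z'=z$ if $\norm z^2\le\sqrt{sN}$, and $z'=0$ otherwise. By \eqref{eq:mom1}, $\EE\norm z^4\lesssim s^2$, so $\Pr[z'\ne z]\lesssim s/N$. The Cauchy--Schwarz inequality and \eqref{eq:mom1} give
\[
 \norm{\EE zz^*-\EE z'z'^*}\lesssim\sqrt{s/N}.
\]
By Eq.~\eqref{eq:means}, $\1\preceq\EE zz^*\preceq4\cdot\1$. Hence the spectrum of $\EE z'z'^*$ lies in $[\frac12,4]$ for $N\ge Cs$. The law of $z'$ is invariant under multiplication by a phase. As a vector in $\RR^{2s}$, it is therefore centered, its covariance has spectrum in $[\frac14,2]$, and its marginals have bounded eighth moments. Apply Theorem~\ref{thm:tik} after normalizing the covariance. It shows that the empirical mean of $z'z'^*$ deviates from its expectation by $O(\sqrt{s/N})$ with probability at least $1-1/(2s)$. This is at least $0.9$ if $s\ge5$. For $s<5$, Chebyshev's inequality gives the same accuracy with probability $0.9$. The difference of the two empirical means is the desired estimate.

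\paragraph{Part (b).}
We may assume that $A$ is a projector of rank $u$, since multiplying the estimate by a contraction on $\V$ does not increase the error. We show that for $N\ge udr^2$ the empirical mean of $\ul AYR$ has error $O(\sqrt{dr/N})$ in the norm
\begin{equation}\label{eq:stnorm}
 \norm{\Tr_\W EE^*}^{1/2}=\max_{v,Z}\bigl|\Tr[Z^*(\1\otimes v^*)E]\bigr|\le\fnorm E .
\end{equation}
Here $v$ ranges over the unit vectors in $\ran A$, and $Z$ over the $d\times r$ matrices with $\fnorm Z=1$.

For fixed $v,Z$, let $X=RZ^*(\1\otimes v^*)$. Then $\fnorm X\le1$ and $\nnorm X\le\sqrt r$. The relevant random variable is
\[
 f=\Tr(XY)=(v^*y)\,z^*(Z^*x)-\Tr(XY_0),\qquad z=R^*(x\otimes y).
\]
Let $\chi$ be the indicator of $\norm z^2\le ur$. Since $\EE\norm z^4\lesssim r^2$, we have $\Pr[\chi=0]\lesssim u^{-2}$. Split the error as $E=E_1+E_2$, where $E_1$ and $E_2$ are the centered empirical means of $\chi\ul AYR$ and $(1-\chi)\ul AYR$.

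By \eqref{eq:mom2}, $\norm f_{L^4}\lesssim1$, and hence $\EE[(1-\chi)|f|^2]\lesssim1/u$. Each of the $udr$ entries of $\ul AYR$ is a variable of the form $f$. Therefore $\EE\fnorm{E_2}^2\lesssim dr/N$, and Markov's inequality controls $E_2$.

Lemma~\ref{lem:moments} also gives $\norm{\chi f}_{L^p}\lesssim p\sqrt{ur}$. For integers $p\ge3$ it follows that
\[
 \EE|\chi f|^p\le\norm f_{L^4}^2\,\norm{\chi f}_{L^{2p-4}}^{p-2}\le C\,p!\,\bigl(C\sqrt{ur}\bigr)^{p-2}.
\]
By Bernstein's inequality, the empirical mean of $\chi f$ deviates from its expectation by at most $C(\sqrt{t/N}+\sqrt{ur}\,t/N)$ with probability at least $1-4e^{-t}$. Up to a factor $2$, the maximum in Eq.~\eqref{eq:stnorm} can be restricted to $\frac14$-nets of total size $9^{2u+2dr}\le9^{4dr}$, where we used $u\le n\le dr$. A union bound with $t=Cdr$ shows that, with probability at least $0.9$, the norm of $E_1$ is at most
\[
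 C\sqrt{\frac{dr}N}\Bigl(1+\sqrt{\frac{udr^2}N}\Bigr)\lesssim\sqrt{\frac{dr}N}.
\]
This completes the proof. \qed

\subsection{Proof of Corollary~\ref{cor:designs}}

The probes enter the upper bounds only through Lemma~\ref{lem:estimation}. With designs, $(\phi,\psi)$ has the density \eqref{eq:law} relative to a product of two projective $3$-designs. Both $\EE Y$ and $\EE|\Tr(XY)|^2$ are integrals of polynomials of degree at most three in each of $\phi\phi^*$ and $\psi\psi^*$. They are therefore unchanged, and $\Tr(XY)$ has mean $\Tr(X\rho)$ and variance $O(\fnorm X^2)$.

Up to a factor $2$, each of the two error norms is a maximum of $e^{O(m)}$ linear functionals, with $m=s$ in (a) and $m=dr$ in (b). On the target matrix these functionals take the values $\Tr(X\rho)$ with $\fnorm X\le1$. Following Lugosi and Mendelson \cite{LM19}, estimate their real and imaginary parts by medians of $O(m)$ block means. For $N\ge Cm$, all these estimates have error $O(\sqrt{m/N})$ with probability at least $3/4$. Any matrix consistent with them, chosen Hermitian in (a), is within $O(\sqrt{m/N})$ of the target. This gives Lemma~\ref{lem:estimation} without the bound on the running time. \qed

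\end{document}
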